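\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\bl}{\mathsf l}
\newcommand{\br}{\mathsf r}
\newcommand{\Mult}{\mathbf M}

\begin{document}

\title{Spectral types of the orbital Schreier graphs of the Basilica group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral type and multiplicity of the Laplacian on every orbital Schreier graph of the Basilica group. All of these operators have the same Cantor set as their spectrum, and on a generic graph the spectrum is known to be pure point. We show that on every other graph there is a continuous component. It is singular continuous and simple on the exceptional one-ended graph, and purely absolutely continuous of multiplicity two on each graph with two or four ends. The Laplacians fall into exactly five unitary equivalence classes.
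\end{abstract}
\maketitle

\section{Introduction}

The Basilica group was introduced by Grigorchuk and \.Zuk~\cite{GZ1}, who also found a two-dimensional rational map that governs the spectra of its Schreier graphs~\cite{GZ2}. It is amenable~\cite{BV}, and it is the iterated monodromy group of $z^2-1$~\cite{Nek}. Its action on the boundary of the binary tree has uncountably many non-isomorphic orbital Schreier graphs. These have one, two or four ends, and were classified by D'Angeli, Donno, Matter and Nagnibeda~\cite{DDMN}.

Brzoska, George, Jarvis, Rogers and Teplyaev~\cite{BGJRT} proved that the support $\Sigma$ of the Kesten--von Neumann--Serre (KNS) spectral measure is a Cantor set. Using a method from~\cite{MT,Tep}, they also proved that the Laplacian has pure point spectrum on each one-ended graph, with the possible exception of a single graph $\Gamma_{\bar1}$. Their analysis was extended to the finite Schreier graphs in~\cite{ADMRT}. Recently Bedford, Dang, Grigorchuk and Lyubich~\cite{BDGL} made a thorough study of the map from~\cite{GZ2} and proved, among other things, that $\Sigma$ has positive Lebesgue measure, which answers \cite[Problem~5.6]{BGJRT}. The KNS measure is atomic and reflects only the generic graphs. To our knowledge the spectral type has remained undetermined for $\Gamma_{\bar1}$, for the two-ended graphs, and for the four-ended graph.

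We settle all of the remaining cases. Our main result, Theorem~\ref{thm:main}, says that up to a Lebesgue null set $\Sigma$ is the disjoint union of two explicit sets $\Sigma_0$ and $\Sigma_1$, each having positive measure in every open interval that meets $\Sigma$, and that the orthogonal complement of the finitely supported eigenfunctions is as follows.
\begin{center}
\smallskip
\begin{tabular}{l|l}
Graph & Spectrum on the orthogonal complement\\ \hline
one end, generic & none (this is proved in~\cite{BGJRT})\\
one end, $\Gamma_{\bar1}$ & purely singular continuous, simple\\
two ends, parity $j\in\{0,1\}$ & purely absolutely continuous, multiplicity two on $\Sigma_j$\\
four ends & purely absolutely continuous, multiplicity two on $\Sigma$
\end{tabular}
\smallskip
\end{center}
Thus all three spectral types occur for one group action with one generating set.

The sections have the following content.
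\begin{itemize}
\item Section~\ref{sec:graphs} describes the graphs and states what we use from~\cite{BGJRT,DDMN}.
\item Section~\ref{sec:dyn} recovers the recursion of~\cite{BGJRT} from a boundary value problem and defines the sets $\Sigma_j$.
\item Section~\ref{sec:per} approximates spectral measures by those of periodic graphs. Proposition~\ref{prop:survive} bounds from below the absolutely continuous mass that survives in the limit.
\item Sections~\ref{sec:two} and~\ref{sec:four} treat the graphs with two and four ends, see Theorems~\ref{thm:two} and~\ref{thm:four}.
\item Section~\ref{sec:one} treats $\Gamma_{\bar1}$, see Theorem~\ref{thm:one}, and Section~\ref{sec:class} completes the classification.
\end{itemize}

Our arguments have several antecedents. On $\Sigma_j$ the recursion is asymptotic to the Chebyshev map $y\mapsto y^2-2$. This attractor is the source of positive measure in~\cite{BDGL}, although we do not use the results of that paper. Rapid periodic approximation is a classical route to absolutely continuous Cantor spectrum~\cite{AS,PT}, and a singular continuous component on a symmetric self-similar graph was found by Quint~\cite{Quint}. The difficulty here is that the periodic approximation is rapid only at some energies, and not uniformly. We avoid describing the dynamics at the other energies. Instead we prove that each relevant spectral measure is at most a constant multiple of its own absolutely continuous part, so that its singular part vanishes.

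\section{The graphs $G_n$ and the orbital Schreier graphs}\label{sec:graphs}

The Laplacian of a graph is $L\psi(x)=\sum_y c_{xy}(\psi(x)-\psi(y))$, where $c_{xy}$ counts the edges between $x$ and $y$. Inner products are taken in $l^2$ of counting measure and are linear in the second variable. We write $\mu(f)=\int f\,d\mu$, and $\Mult(S)$ for multiplication by $\lambda$ on $L^2(S,d\lambda)$. All congruences are modulo $2$.

\subsection{The graphs $G_n$}
We use the graphs $G_n$ of~\cite{BGJRT}, with one extra initial term. Each has a left and a right boundary point, $\bl$ and $\br$, whose unique neighbors are denoted $\bl'$ and $\br'$. A copy of $G_m$ with its boundary points identified is called an \emph{$m$-loop}. Both $G_{-1}$ and $G_0$ are single edges. The graph $G_{n+2}$ consists of two copies of $G_n$, its \emph{halves}, joined end to end at a \emph{gluing point} $u$, together with an $(n+1)$-loop attached at $u$.

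The \emph{spine} of $G_n$ is the shortest path from $\bl$ to $\br$. It has length $2^{\lceil n/2\rceil}$, and each of its interior vertices carries exactly one $m$-loop, with $m\not\equiv n$. The graph $G_n$ has a symmetry that reverses the spine. The finite Schreier graph $\Gamma_{n+1}$ consists of an $n$-loop and an $(n+1)$-loop attached at a vertex $o$.

Let $\cD\subset[0,8]$ be the countable set of all Dirichlet eigenvalues of all the $G_n$, and let $\Sigma=\overline{\cD}$.

\subsection{Orbital Schreier graphs}
By \cite[Theorem~4.1]{DDMN} and \cite[Theorem~2.3]{BGJRT}, the orbital Schreier graphs are, up to isomorphism, exactly the following. The first three kinds are direct limits of sequences of graphs $G_n$ in which each term is either a half of the next term or the loop at its gluing point.
\begin{enumerate}[(1)]
\item \emph{Generic graphs.} Both kinds of step occur infinitely often. These have one end.
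\item \emph{The graph $\Gamma_{\bar1}$.} Eventually each term is the loop of the next. This one-ended graph has vertices $v_{-1},v_0,v_1,\dots$, with $v_n$ joined to $v_{n+1}$ by two copies of $G_n$. The finite part cut off by $v_n$ is an $(n+1)$-loop.
\item \emph{Two-ended graphs of parity $j\in\{0,1\}$.} These are increasing unions of copies of $G_n$, for large $n\equiv j$, each a half of the next, in which left and right halves both occur infinitely often. The union of the spines is a bi-infinite path, again called the spine.
\item \emph{The four-ended graph.} An \emph{arm} of parity $j$ is the union of the $G_n$, $n\equiv j$, each being the left half of the next. It has one boundary point, and its spine is a ray. The four-ended graph consists of two arms of each parity, joined at their boundary points to form a vertex $o$.
\end{enumerate}
The four-ended graph is the limit both of $(\Gamma_{n+1},o)$ and of $(G_{n+2},u)$.

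For an orbital Schreier graph let $l^2_0$ be the closed span of the finitely supported eigenfunctions of $L$, and let $L^\perp$ be the restriction of $L$ to $(l^2_0)^\perp$. We quote the following from \cite[Theorem~3.11, Corollaries~4.3 and~5.5, Theorem~6.4]{BGJRT}.

\begin{theorem}[\cite{BGJRT}]\label{thm:known}
The set $\Sigma$ is a Cantor set and is the support of the KNS measure. Each $E\in\cD$ has, on some $G_n$, an eigenfunction vanishing at the boundary points and their neighbors. On a generic graph $l^2_0=l^2$.
\end{theorem}

Every orbital Schreier graph contains infinitely many disjoint copies of the interior of each $G_n$, so each $E\in\cD$ is an eigenvalue of infinite multiplicity. Conversely, every ball in such a graph is isomorphic to a ball in the interior of some $G_n$, so finitely supported approximate eigenfunctions may be transferred to $G_n$. Hence the spectrum is $\Sigma$ in all cases, and the eigenvalues on $l^2_0$ are exactly the points of $\cD$.

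\section{Dynamics for the boundary value problem on $G_n$}\label{sec:dyn}

\subsection{The recursion}
Let $\lambda\in\C\setminus\cD$. A \emph{solution} on $G_n$ is a function satisfying $L\psi=\lambda\psi$ away from the boundary. Let $h_n$ and $h_n^*$ be the solutions with values $(1,0)$ and $(0,1)$ at $(\bl,\br)$. Define the flux at $\bl$ to be $\partial\psi(\bl)=(1-\frac\lambda4)\psi(\bl)-\psi(\bl')$, and likewise at $\br$. At a vertex where four boundary points are identified, $(L-\lambda)\psi$ is the sum of the four fluxes. There are real rational functions $t_n,s_n$ of $\lambda$ such that every solution satisfies
\[
\partial\psi(\bl)=t_n\bigl(\psi(\bl)-\psi(\br)\bigr)-s_n\psi(\bl),
\]
and the same with $\bl$ and $\br$ exchanged. Here $t_{-1}=t_0=1$ and $s_{-1}=s_0=\lambda/4$. Put
\[
\lambda_n=2s_n+2s_{n+1},\qquad y_n=2-\lambda_n/t_n .
\]
If $\psi$ is a solution on each of the three pieces of $G_{n+2}$, then
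\begin{equation}\label{eq:glue}
(L-\lambda)\psi(u)=t_n\bigl(y_n\psi(u)-\psi(\bl)-\psi(\br)\bigr).
\end{equation}
Thus $t_ny_n=2t_n-\lambda_n$ is the reciprocal of the diagonal entry at $u$ of the Dirichlet resolvent of $G_{n+2}$, and a solution on $G_{n+2}$ has $\psi(u)=(\psi(\bl)+\psi(\br))/y_n$. Computing its flux at $\bl$ gives
\begin{equation}\label{eq:ts}
t_{n+2}=\frac{t_n}{y_n},\qquad s_{n+2}=s_n+\frac{\lambda_n}{y_n},\qquad \lambda_{n+1}=\lambda_n\Bigl(1+\frac2{y_n}\Bigr).
\end{equation}
By induction, $t_n$ and $y_n$ are finite and non-zero off $\cD$. From~\eqref{eq:ts} we obtain
\begin{gather}
t_{n+1}(2-y_{n+1})=\lambda_{n+1}=t_n\frac{4-y_n^2}{y_n},\label{eq:next}\\
y_{n+2}-2=\Bigl(1+\frac2{y_{n+1}}\Bigr)(y_n^2-4).\label{eq:rec}
\end{gather}
Equation~\eqref{eq:rec} is the recursion of \cite[Corollary~3.16]{BGJRT}, in whose notation $y_n=\zeta_{n+2}$ for $n\ge1$. We often write it as
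\begin{equation}\label{eq:kappa}
\begin{aligned}
2+y_{n+2}&=\kappa_ny_n^2, &\qquad \kappa_n&=1-\frac{2(4-y_n^2)}{y_n^2y_{n+1}},\\
2-y_{n+2}&=\kappa_n'(4-y_n^2), & \kappa_n'&=1+\frac2{y_{n+1}}.
\end{aligned}
\end{equation}

For $n\geq1$ the function $t_n=h_n^*(\bl')$ is the $(\bl',\br')$ entry of the Dirichlet resolvent of $G_n$. Let $g_n=h_n(\bl')$, which is the $(\bl',\bl')$ entry. The definitions give
\begin{equation}\label{eq:g}
s_n=\tfrac\lambda4-1+g_n+t_n,\qquad g_{n+2}=g_n+t_{n+2}.
\end{equation}

\subsection{Behavior at Dirichlet eigenvalues}
For $E\in\cD$ let $k=k(E)\ge-1$ be the least index such that $E$ is a Dirichlet eigenvalue of $G_{k+2}$. We call a rational function a \emph{unit} if it is finite and non-zero at $E$.

\begin{lemma}\label{lem:table}
The behavior at $E$ is as follows, and $2+y_{k+2}$ has a simple zero there.
\begin{center}
\upshape\small
\begin{tabular}{c|cccccc}
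$n$ & $<k$ & $k$ & $k+1$ & $k+2$ & $k+3,k+5,\dots$ & $k+4,k+6,\dots$\\ \hline
$t_n$ & unit & unit & unit & simple pole & zero & simple pole\\
$y_n$ & unit & simple zero & simple pole & $-2$ & pole & $2$\\
$\lambda_n$ & unit & unit & simple pole & simple pole & unit & unit
\end{tabular}
\end{center}
Consequently $1/y_n$ and $1/(t_ny_n)$ are regular at $E$ if $n\ne k$, the functions $s_n,t_n,g_n$ are regular at $E$ if $n\not\equiv k$, and $t_n(2+y_n)$ does not vanish at $E$ for any $n$.
\end{lemma}
\begin{proof}
For $n\le k+1$ the functions $s_n,t_n$ are finite at $E$. By~\eqref{eq:glue}, $t_ny_n$ is a unit for $n<k$ and vanishes for $n=k$. The zero is simple because the reciprocal is a resolvent entry. As $t_{n+2}=t_n^2/(t_ny_n)$, the $t_n$ with $n\le k+1$ are units. Then $\lambda_k(E)=2t_k(E)\neq0$, and by~\eqref{eq:ts} neither $\lambda_n$ nor $2+y_n$ vanishes for $n<k$.

Now~\eqref{eq:ts} shows in turn that $\lambda_{k+1}$, $y_{k+1}$, $t_{k+2}$ and $\lambda_{k+2}$ have simple poles. Hence $2+y_{k+2}=y_k^2-2(4-y_k^2)/y_{k+1}$ has a simple zero, and $\lambda_{k+3}$ is a unit. The rest of the table follows from~\eqref{eq:ts} by induction. The consequences are read from the table, \eqref{eq:ts} and~\eqref{eq:g}.
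\end{proof}

\subsection{The sets $\Sigma_0$ and $\Sigma_1$}
From now on, sets defined by conditions on the $y_n$ and $t_n$ are understood to be subsets of $\R\setminus\cD$. Put
\[
\epsilon_n=\frac1{y_n^2\,|y_{n+1}|}.
\]

\begin{definition}
For $j\in\{0,1\}$, $\Sigma_j$ is the set on which $|y_n|<2$ for all large $n\equiv j$ and $\sum_{n\equiv j}\epsilon_n<\infty$.
\end{definition}

\begin{lemma}\label{lem:escape}
The sets $\Sigma_0$ and $\Sigma_1$ are disjoint subsets of $\Sigma$. For each $n$, the set $\{|y_n|>2,\ |y_{n+1}|>2\}$ does not meet $\Sigma$.
\end{lemma}
\begin{proof}
On $\Sigma_j$ we have $|y_{n+1}|\to\infty$ along $n\equiv j$, so the sets are disjoint. If $\lambda\notin\Sigma$ then $|t_ny_n|\ge\operatorname{dist}(\lambda,\Sigma)$. Also $t_n\to0$, because $x\mapsto(x-\lambda)^{-1}$ is a uniform limit of polynomials on $\Sigma$ and the distance from $\bl'$ to $\br'$ tends to infinity. Thus $|y_n|\to\infty$ and $\lambda\notin\Sigma_0\cup\Sigma_1$.

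The last assertion is the escape criterion of \cite[Lemma~5.1]{BGJRT}. The two inequalities persist on a neighborhood of the given point, which we may choose to contain no $E\in\cD$ with $k(E)\le n+1$. By~\eqref{eq:rec} we have $y_m>2$ there for all $m\ge n+2$. Since $y_{k(E)}(E)=0$, the neighborhood does not meet $\cD$.
\end{proof}

\begin{lemma}\label{lem:step}
If $|y_n|<2$ and $\epsilon_n\le10^{-2}$, then $|\kappa_n-1|\le8\epsilon_n$, $|\kappa_n'-1|\le8\epsilon_n$, $|y_{n+2}|<2$, and $|y_{n+3}|\ge\frac13y_n^2y_{n+1}^2$.
\end{lemma}
\begin{proof}
The first three claims are immediate from~\eqref{eq:kappa}. Since $|y_{n+1}|\ge25$ and $y_n^2y_{n+1}^2\ge2500$, equation~\eqref{eq:rec} gives
\[
|y_{n+3}|\ge\tfrac12\kappa_ny_n^2(y_{n+1}^2-4)-2\ge\tfrac13y_n^2y_{n+1}^2.\qedhere
\]
\end{proof}

\section{Periodic approximation of spectral measures}\label{sec:per}

\subsection{Floquet operators}
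For $n\ge3$ let $L_n^{\theta,\theta'}$ be the self-adjoint matrix obtained from the Laplacian of $\Gamma_{n+1}$ by multiplying the $(\br',o)$ entry by $e^{i\theta}$ in the $n$-loop and by $e^{i\theta'}$ in the $(n+1)$-loop, and the transposed entries by the conjugates. Thus a function equal to $1$ at $o$ is regarded as having boundary values $(1,e^{i\theta})$ on $G_n$ and $(1,e^{i\theta'})$ on $G_{n+1}$. Summing fluxes gives
\begin{equation}\label{eq:green}
\bigl\langle\delta_o,(L_n^{\theta,\theta'}-\lambda)^{-1}\delta_o\bigr\rangle
=\frac1{(2-2\cos\theta)t_n+(2-2\cos\theta')t_{n+1}-\lambda_n}.
\end{equation}
For $L_n^\theta=L_n^{\theta,0}$ the denominator is $t_n(y_n-2\cos\theta)$.

On $\{|y_n|<2\}$ define $\theta\in(0,\pi)$ by $y_n(\lambda)=2\cos\theta$. Then $\lambda$ is a simple eigenvalue of $L_n^\theta$, with an eigenfunction $\psi_\lambda$ equal to $h_n+e^{i\theta}h_n^*$ on $G_n$. Put
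\[
w_n=\frac1{\pi|t_n|\sqrt{4-y_n^2}}\ \text{ on }\{|y_n|<2\},\qquad w_n=0\ \text{ elsewhere}.
\]
By~\eqref{eq:ts} and~\eqref{eq:kappa},
\begin{equation}\label{eq:wratio}
w_{n+2}=(\kappa_n\kappa_n')^{-1/2}\,w_n\quad\text{on }\{|y_n|<2,\ |y_{n+2}|<2\}.
\end{equation}
Let $\omega$ be the probability measure $dc/(\pi\sqrt{4-c^2})$ on $(-2,2)$.

\begin{lemma}\label{lem:floquet}
For all but countably many $\theta\in(0,\pi)$, the eigenfunctions of $L_n^\theta$ with eigenvalues in $\cD$ vanish on the spine of $G_n$. If $\phi$ is supported on this spine and depends continuously on $\theta$, then for Borel $f\ge0$ and Borel $J\subset(-2,2)$,
\begin{equation}\label{eq:floquet}
\int_{\{y_n\in J\}}f\,|\langle\phi,\psi_\lambda\rangle|^2\,w_n\,d\lambda=\int_J\langle\phi,f(L_n^\theta)\phi\rangle\,d\omega(c),\qquad c=2\cos\theta.
\end{equation}
\end{lemma}
\begin{proof}
Fix $E\in\cD$. The compression of $(L_n^\theta-\lambda)^{-1}$ to the spine is the inverse of a cyclic Jacobi matrix, whose diagonal entry at a vertex carrying an $m$-loop is $2-\frac\lambda2-2s_m$. We show that this inverse is regular at $E$ for all but at most one $\theta$.

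If $n\equiv k(E)$, then all entries are regular at $E$ by Lemma~\ref{lem:table}, and the determinant at $E$ is a constant minus $2\cos\theta$. If $n\not\equiv k(E)$, apply Gaussian elimination to the spine vertices in increasing order of the size of their loops. By~\eqref{eq:glue} the pivots are $t_my_m$ and the multipliers are constant multiples of $1/y_m$, where $m<n$ and $m\equiv n$. The last pivot, at $o$, is $t_ny_n(1-2\cos\theta/y_n)$. By Lemma~\ref{lem:table} the multipliers and the reciprocals of the pivots are regular at $E$, with at most one exceptional $\theta$. This proves the first claim.

For $\lambda\notin\cD$, the residue of~\eqref{eq:green} gives $\|\psi_\lambda\|^{2}=|t_ny_n'|$. So for all but countably many $c$,
\[
\langle\phi,f(L_n^\theta)\phi\rangle=\sum_{\lambda\in\{y_n=c\}}\frac{f(\lambda)|\langle\phi,\psi_\lambda\rangle|^2}{|t_n(\lambda)y_n'(\lambda)|},
\]
and~\eqref{eq:floquet} follows by the change of variables $c=y_n(\lambda)$.
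\end{proof}

\subsection{Admissible sequences}
A \emph{test polynomial} is a polynomial that is non-negative on $\R$. An inequality between finite measures on $[0,8]$ may be verified on test polynomials.

\begin{definition}
Let $\mu$ be a finite measure on $[0,8]$. Functions $\rho_n\ge0$, defined for large $n\equiv j$ and vanishing off $\{|y_n|<2\}$, form an \emph{admissible sequence of parity $j$} for $\mu$ if the following hold.
\begin{enumerate}
\item[(A1)] For each test polynomial $f$ there is $n_0(f)$ such that $\int_{\{y_n\in J\}}f\rho_n\,d\lambda=\omega(J)\mu(f)$ for all $n\ge n_0(f)$ and all Borel $J\subset(-2,2)$.
\item[(A2)] $|\rho_{n+2}-\rho_n|\le18\epsilon_n\rho_n$ on $\{|y_n|<2,\ \epsilon_n\le10^{-2}\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adm}
The following sequences are admissible of parity $j$.
\begin{enumerate}[(a)]
\item Let $\mu$ be the spectral measure of a real, finitely supported function $\phi$ on the spine of a two-ended graph of parity $j$. With $\xi_n=\langle\phi,h_n\rangle$ and $\eta_n=\langle\phi,h_n^*\rangle$, take $\rho_n=Q_nw_n$, where $Q_n=\xi_n^2+y_n\xi_n\eta_n+\eta_n^2$.
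\item Let $\mu$ be the spectral measure of $\delta_x$ for the Dirichlet Laplacian on an arm of parity $j$, where $x$ is an interior spine vertex. With $\eta_n=h_n^*(x)$, take $\rho_n=\frac12\eta_n^2(4-y_n^2)w_n$.
\item Let $\mu$ be the spectral measure of $\delta_o$ on the four-ended graph. For either $j$, take $\rho_n=w_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a polynomial $f$, the number $\langle\phi,f(L)\phi\rangle$ depends only on the graph within distance $\deg f$ of the support of $\phi$. So (A1) follows from~\eqref{eq:floquet} in case (a). For large $n$, the phases of $L_n^{\theta,\theta'}$ can be removed from any fixed ball about $o$ by multiplying functions by $e^{-i\theta}$ and $e^{-i\theta'}$ near the right ends of the two loops. The operator then agrees on this ball with the Laplacian of the four-ended graph, which gives (A1) in case (c).

In case (b) take $\phi=2^{-1/2}(\delta_x-e^{i\theta}\delta_{\bar x})$, where $\bar x$ is the mirror image of $x$ in $G_n$. Once the phase is removed, this is the normalized antisymmetric combination of the copies of $x$ in the two arms of parity $j$, whose spectral measure is $\mu$. Since $\langle\phi,\psi_\lambda\rangle=2^{-1/2}\eta_n(e^{i\theta}-e^{-i\theta})$, we again obtain (A1).

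For (A2) it suffices to show that $\rho_{n+2}$ lies between $\frac{1-8\epsilon_n}{1+8\epsilon_n}\rho_n$ and $\frac{1+8\epsilon_n}{1-8\epsilon_n}\rho_n$. In case (c) this follows from~\eqref{eq:wratio} and Lemma~\ref{lem:step}. In case (b) we have $\eta_{n+2}=\eta_n/y_n$, so $\rho_{n+2}=(\kappa_n\kappa_n')^{1/2}\rho_n$. In case (a) we may assume by symmetry that $G_n$ is the left half of $G_{n+2}$. Then $\xi_{n+2}=\xi_n+\eta_n/y_n$ and $\eta_{n+2}=\eta_n/y_n$, whence
\begin{equation}\label{eq:Q}
Q_{n+2}=\xi_n^2+\frac{2+y_{n+2}}{y_n}\,\xi_n\eta_n+\frac{2+y_{n+2}}{y_n^2}\,\eta_n^2=Q_n+(1-\kappa_n)(\xi_n^2-Q_n).
\end{equation}
Now $0\le\xi_n^2\le4Q_n/(4-y_n^2)$ and $|1-\kappa_n|=2(4-y_n^2)\epsilon_n$. Thus $|Q_{n+2}-Q_n|\le8\epsilon_nQ_n$, and~\eqref{eq:wratio} completes the proof.
\end{proof}

By (A2), an admissible sequence converges at each point of $\Sigma_j$. Let $\rho_\infty$ be the limit on $\Sigma_j$, and zero elsewhere. Fatou's lemma and (A1) give
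\begin{equation}\label{eq:fatou}
\rho_\infty\,d\lambda\le\mu .
\end{equation}
We will prove a reverse inequality, up to a constant, by finding enough mass in the sets
\[
B_n(\tau)=\bigl\{0<2+y_n\le\tau,\ |y_{n+1}|\ge1/\tau\bigr\}.
\]

\begin{proposition}\label{prop:survive}
Let $(\rho_n)$ be admissible of parity $j$ for $\mu$, let $f$ be a test polynomial, and let $n\ge n_0(f)$, $n\equiv j$. For $Y\ge10^4$ and $0<\tau\le10^{-2}$,
\begin{align}
\int f\rho_\infty\,d\lambda&\ge\int_{\{|y_{n+1}|\ge Y\}}f\rho_n\,d\lambda-5Y^{-1/4}\mu(f),\label{eq:surv1}\\
\int f\rho_\infty\,d\lambda&\ge\frac12\int_{B_n(\tau)}f\rho_n\,d\lambda-5\tau^2\mu(f).\label{eq:surv2}
\end{align}
\end{proposition}
\begin{proof}
Let $Y_i=16^iY$, and define
\[
K_0=\{|y_n|<2,\ |y_{n+1}|\ge Y\},\qquad K_{i+1}=K_i\cap\{|y_{n+2i}|\ge Y_i^{-1/4}\}.
\]
We claim that $|y_{n+2i}|<2$ and $|y_{n+2i+1}|\ge Y_i$ on $K_i$. If this holds for $i$, then $\epsilon_{n+2i}\le Y_i^{-1/2}\le10^{-2}$ on $K_{i+1}$. Lemma~\ref{lem:step} then gives $|y_{n+2i+2}|<2$ and $|y_{n+2i+3}|\ge\frac13Y_i^{3/2}\ge Y_{i+1}$, which proves the claim. It also follows that $\bigcap_iK_i\subset\Sigma_j$.

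Put $I_i=\int_{K_i}f\rho_{n+2i}\,d\lambda$. Since $\omega((-a,a))\le a/2$, (A1) and (A2) imply
\[
I_{i+1}\ge I_i-\bigl(\tfrac12Y_i^{-1/4}+18Y_i^{-1/2}\bigr)\mu(f)\ge I_i-\tfrac52\,2^{-i}Y^{-1/4}\mu(f).
\]
By (A2), $\rho_{n+2i}$ is at most a fixed multiple of $\rho_n$ on $K_i$. Dominated convergence gives $\lim I_i\le\int f\rho_\infty\,d\lambda$, and~\eqref{eq:surv1} follows.

On $B_n(\tau)$ we have $4-y_n^2\le4\tau$. Apply Lemma~\ref{lem:step} successively with $m=n,n+2,n+4$ in place of $n$. Each application gives $4-y_{m+2}^2\le5(4-y_m^2)$ by~\eqref{eq:kappa}. So at each of the three steps $y_m^2\ge4-100\tau\ge3$, $\epsilon_m\le\tau/3$ and $|y_{m+3}|\ge y_{m+1}^2$. Hence $|y_{n+7}|\ge\tau^{-8}$ and $\rho_{n+6}\ge(1-6\tau)^3\rho_n\ge\frac12\rho_n$ on $B_n(\tau)$. Now use~\eqref{eq:surv1} at level $n+6$ with $Y=\tau^{-8}$.
\end{proof}

\section{Absolutely continuous spectrum on the two-ended graphs}\label{sec:two}

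\begin{proposition}\label{prop:dom}
In case (a) of Lemma~\ref{lem:adm} with $\phi=\delta_x$, and in case (b), we have $\mu\le C\rho_\infty\,d\lambda$ for an absolute constant $C$. In particular $\mu$ is absolutely continuous and is carried by $\Sigma_j$.
\end{proposition}
\begin{proof}
Fix a test polynomial $f$ and a large $n\equiv j$. Let $\tau=10^{-4}$, $J=[-2+\tau,-2+2\tau]$, and
\[
X=\{y_{n+2}\in J\},\qquad X'=X\cap\{y_n^2\ge20\tau\},\qquad T=\omega(J)\mu(f)=\int_Xf\rho_{n+2}\,d\lambda.
\]
We first show that
\begin{equation}\label{eq:claim}
\int_{X'}f\rho_{n+2}\,d\lambda\le\tfrac45T.
\end{equation}
We may assume that $G_n$ is the left half of $G_{n+2}$. Let $\bar x$ be the mirror image of $x$ in $G_n$, and let $x^*,\bar x^*$ be the mirror images of $x,\bar x$ in $G_{n+2}$. The eigenfunction $\psi_\lambda$ of $L_{n+2}^\theta$ satisfies
\[
\psi_\lambda(x)-\psi_\lambda(x^*)=(1-e^{i\theta})h_n(x),\qquad \psi_\lambda(\bar x)-\psi_\lambda(\bar x^*)=(1-e^{i\theta})h_n^*(x),
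\]
because the contributions from the gluing point cancel. Note that $|1-e^{i\theta}|^2=2-y_{n+2}$.

In case (a) all four vertices are far from the boundary points of the halves. So $\langle\phi,f(L_{n+2}^\theta)\phi\rangle=2\mu(f)$ both for $\phi=\delta_x-\delta_{x^*}$ and for $\phi=\delta_{\bar x}-\delta_{\bar x^*}$. As $2-y_{n+2}\ge3$ on $X$, formula~\eqref{eq:floquet} yields
\[
\int_Xf\xi_n^2w_{n+2}\,d\lambda\le\tfrac23T,\qquad\int_Xf\eta_n^2w_{n+2}\,d\lambda\le\tfrac23T.
\]
On $X'$, equation~\eqref{eq:Q} gives $Q_{n+2}\le\xi_n^2+\frac1{100}|\xi_n\eta_n|+\frac1{10}\eta_n^2$. The Cauchy--Schwarz inequality now gives~\eqref{eq:claim}.

In case (b) the vertices $\bar x$ and $\bar x^*$ lie on either side of the gluing point $u$. When a large ball about $u$ is identified with a ball in the four-ended graph, they become the two copies of $x$. Applying~\eqref{eq:floquet} to $2^{-1/2}(\delta_{\bar x}-\delta_{\bar x^*})$ therefore gives
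\[
\int_Xf\cdot\tfrac12\eta_n^2(2-y_{n+2})w_{n+2}\,d\lambda=T .
\]
The function $f\rho_{n+2}$ is this integrand times $(2+y_{n+2})/y_n^2$, which is at most $\frac1{10}$ on $X'$. So~\eqref{eq:claim} holds in this case too.

On $X\setminus X'$, equations~\eqref{eq:kappa} and~\eqref{eq:rec} give
\[
|y_{n+1}|=\frac{2(4-y_n^2)}{|y_n^2-(2+y_{n+2})|}\ge\frac6{20\tau}=3000,\qquad|y_{n+3}|\ge\frac\tau2(y_{n+1}^2-4)-2\ge400.
\]
Thus $X\setminus X'\subset B_{n+2}(1/400)$. Since $\omega(J)\ge\tau/(\pi\sqrt{8\tau})\ge1/900$, we conclude from~\eqref{eq:surv2} and~\eqref{eq:claim} that
\[
\int f\rho_\infty\,d\lambda\ge\Bigl(\frac1{9000}-\frac1{32000}\Bigr)\mu(f).
\]
The level $n$ depended on $f$, but the constant does not.
\end{proof}

By the subspace \emph{generated} by a set of vertices we mean the smallest closed invariant subspace containing their indicator functions.

\begin{theorem}\label{thm:two}
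On every two-ended graph of parity $j$, the spine generates $(l^2_0)^\perp$, and $L^\perp$ is unitarily equivalent to $\Mult(\Sigma_j)\oplus\Mult(\Sigma_j)$. On an arm of parity $j$, the restriction of the Dirichlet Laplacian to the subspace generated by the interior spine vertices is unitarily equivalent to $\Mult(\Sigma_j)$.
\end{theorem}
\begin{proof}
In either case let $\cK$ be the subspace generated. By Proposition~\ref{prop:dom}, the operator on $\cK$ is absolutely continuous and carried by $\Sigma_j$.

Let $x$ be a spine vertex with spine neighbors $x^\pm$, and let $P$ be the Dirichlet characteristic polynomial of the loop at $x$. Cramer's rule over the ring $\C[L]$ shows that $P(L)\delta_z\in\C[L]\delta_x$ for each $z$ interior to this loop. Hence $P(L)(\delta_{x^+}+\delta_{x^-})\in\C[L]\delta_x$. Since $P(L)$ is injective on $\cK$, the vector $\delta_{x^+}+\delta_{x^-}$ lies in the subspace generated by $x$. So any two adjacent spine vertices generate $\cK$ in the two-ended case. On an arm, where the boundary vertex is omitted, the first interior vertex does so.

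For $\lambda\in\Sigma_j$, (A2) gives $\rho_\infty(\lambda)\ge\frac12\rho_n(\lambda)$ for all large $n\equiv j$. On the arm, $\eta_n=t_n\neq0$ at the first interior vertex. By~\eqref{eq:fatou} its spectral measure is equivalent to Lebesgue measure on $\Sigma_j$, as required.

In the two-ended case let $\phi$ range over the real functions on two fixed adjacent spine vertices; the level $n$ above may be chosen independently of $\phi$. For $\lambda\notin\cD$, a solution vanishing at both vertices vanishes on the whole spine, so $\phi\mapsto(\xi_n,\eta_n)$ is invertible. Thus $\rho_n(\lambda)$ is a positive definite quadratic form in $\phi$ when $|y_n|<2$. Applying~\eqref{eq:fatou} to all rational $\phi$ shows that the $2\times2$ spectral density matrix of the two vertices is positive definite almost everywhere on $\Sigma_j$. Hence $L|_\cK\cong\Mult(\Sigma_j)\oplus\Mult(\Sigma_j)$.

It remains to prove that $\cK^\perp=l^2_0$. Since $L|_\cK$ has no eigenvalues, $l^2_0\subset\cK^\perp$. Functions in $\cK^\perp$ vanish on the spine, so on this invariant subspace $L$ agrees with the direct sum of the Dirichlet Laplacians of the loops. That sum is pure point, so $\cK^\perp$ is spanned by eigenfunctions of $L$ that vanish on the spine. Each spine vertex carries at most one loop, so the restriction of such an eigenfunction to one loop satisfies the eigenvalue equation on the whole graph. Therefore $\cK^\perp\subset l^2_0$.
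\end{proof}

The next proof uses weak convergence of boundary values of Herglotz functions, as in the value distribution theory of~\cite{BP}.

\begin{corollary}\label{cor:null}
The set $\Sigma\setminus(\Sigma_0\cup\Sigma_1)$ has Lebesgue measure zero.
\end{corollary}
\begin{proof}
Along $n\equiv j$ the functions $g_n$ converge in the upper half-plane to $g^{(j)}$, the Borel transform of the spectral measure of the first interior vertex of the arm. By Proposition~\ref{prop:dom}, $g^{(j)}$ has finite real boundary values almost everywhere on $Z=\R\setminus(\Sigma_0\cup\Sigma_1)$.

The inner functions $(g_n-i)/(g_n+i)$, $n\equiv j$, converge pointwise in the half-plane, so their boundary values converge weakly in $L^2(d\lambda/(1+\lambda^2))$. On $Z$ the limit has modulus one, so the convergence there is in norm. Thus $g_n\to g^{(j)}$ in measure on $Z$, with respect to $d\lambda/(1+\lambda^2)$. By~\eqref{eq:g},
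\[
t_n\to0,\qquad\lambda_n\to\lambda-4+2g^{(0)}+2g^{(1)}
\]
in measure on $Z$. The last function is a non-constant Herglotz function, so its boundary values are non-zero almost everywhere. Hence $|y_n|\to\infty$ in measure on $Z$. Almost every point of $Z$ therefore has $|y_n|>2$ and $|y_{n+1}|>2$ for some $n$, and lies outside $\Sigma$ by Lemma~\ref{lem:escape}.
\end{proof}

\section{Absolutely continuous spectrum on the four-ended graph}\label{sec:four}

In this section $\mu$ is the spectral measure of $\delta_o$. The reflection argument of Proposition~\ref{prop:dom} does not apply to it, and we replace that argument by a residue computation which compares two consecutive levels.

Fix a test polynomial $f$ and a large $n$. For $p\in[-1,1]$ and $c\in[-1,0]$ put
\begin{gather*}
\alpha=t_{n+1},\qquad\beta=t_n,\qquad e=\lambda_n-2t_n=-\beta y_n,\\
\ell=e-p\beta-\alpha,\qquad q=e^2-4\beta^2-(2-c)e\alpha=e\alpha(c-y_{n+1}),
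\end{gather*}
where the last equality comes from~\eqref{eq:next}. By~\eqref{eq:green},
\[
\frac1\ell=\int\frac{d\nu_p(E)}{\lambda-E},\qquad\frac eq=\int\frac{d\tilde\nu_c(E)}{\lambda-E}.
\]
Here $\nu_p$ is the spectral measure of $\delta_o$ for $L_n^{\theta,\pi/3}$ with $2\cos\theta=-p$, and $\tilde\nu_c$ is that of $\delta_o$ for $L_{n+1}^\theta$ with $2\cos\theta=c$. As in Lemma~\ref{lem:adm}, $\nu_p(f)=\tilde\nu_c(f)=\mu(f)$ for all $p$ and $c$ when $n$ is large.

\begin{lemma}\label{lem:residue}
Let $n$ be large, depending on $f$. For $p$ and $c$ outside a countable set, $\nu_p(\cD)=\tilde\nu_c(\cD)=0$ and
\[
\int f\,\frac{\alpha^2}{\alpha^2+\beta^2}\,d\nu_p\le10\int f\,\Bigl(1-\frac4{y_n^2}\Bigr)_+d\tilde\nu_c .
\]
\end{lemma}
\begin{proof}
Consider the rational function
\[
F=\frac{\alpha(\alpha+2\ell)}{\ell q}=\Bigl(\frac\alpha\ell+2\Bigr)\frac1{e\,(c-y_{n+1})}.
\]
Let $E\in\cD$ and $k=k(E)$. Lemma~\ref{lem:table} gives the following behavior at $E$.
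\begin{itemize}
\item If $n\le k$, then $\alpha$ is a unit, and so is $\ell$ for all but one $p$.
\item If $n=k+1$, then $\alpha$ has a pole and $\lambda_n/\alpha=4-y_k^2$, so $\ell/\alpha\to3$.
\item If $n-k\ge2$ is even, then $\beta$ has a pole, $\alpha\to0$, and $\ell/\beta\to\pm2-p\ne0$.
\item If $n-k\ge3$ is odd, then $\alpha$ has a pole and $\ell/\alpha\to-1$.
\end{itemize}
So $1/\ell$ and $\alpha/\ell$ are regular at $E$ for all but one $p$. The second factor of $F$ is regular at $E$ for all but one $c$: if $n\neq k$ then $1/e$ is regular, and if $n=k$ the simple zero of $e$ is cancelled by the pole of $y_{n+1}$. After discarding countably many $p$ and $c$, we find that $F$ has no pole in $\cD$, that $\nu_p(\cD)=0$, and, by Lemma~\ref{lem:floquet}, that $\tilde\nu_c(\cD)=0$.

The poles of $F$ are therefore among the atoms of $\nu_p$ and $\tilde\nu_c$. At an atom of $\nu_p$ we have $e=p\beta+\alpha$, so
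\begin{equation}\label{eq:qdef}
0<-q=(4-p^2)\beta^2-cp\,\alpha\beta+(1-c)\alpha^2\le5(\alpha^2+\beta^2).
\end{equation}
In particular the two measures have no common atom, and the poles of $F$ are simple. At infinity $\ell\sim\lambda$ and $q\sim\lambda^2$, while $\alpha$, being a resolvent entry between distant vertices, vanishes to an order that tends to infinity with $n$. So for large $n$ the residues of $fF$ sum to zero, which says that
\begin{equation}\label{eq:res}
\int f\,\frac{\alpha^2}{-q}\,d\nu_p=\int f\,\Psi\,d\tilde\nu_c,\qquad\Psi=\frac{\alpha(\alpha+2\ell)}{e\ell}.
\end{equation}

At an atom of $\tilde\nu_c$ put $z=1/y_n$, $a=\alpha/e$ and $d=\ell/e=1+pz-a$, so that $\Psi=a(a+2d)/d$. From $q=0$ we get $a=(1-4z^2)/(2-c)\le\frac12-\frac43z^2$. Consequently
\[
d\ge\tfrac12-|z|+\tfrac43z^2>\tfrac14,\qquad a+2d\ge\tfrac32-2|z|+\tfrac43z^2>0.
\]
Thus $\Psi\le0$ if $a\le0$, and $\Psi\le4a\le2(1-4z^2)$ if $a>0$. Combining this with~\eqref{eq:qdef} and~\eqref{eq:res} proves the lemma.
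\end{proof}

\begin{proposition}\label{prop:center}
The spectral measure of $\delta_o$ is absolutely continuous.
\end{proposition}
\begin{proof}
Let $\rho$ be the sum of the limits $\rho_\infty$ of the two sequences in Lemma~\ref{lem:adm}(c). It suffices to prove that $\int f\rho\,d\lambda\ge C^{-1}\mu(f)$ with $C$ independent of the test polynomial $f$. Take $n$ large, and let $\sigma=10^{-8}$ and $W=\{|\alpha|\le\sigma|\beta|\}$.

Suppose first that $\int_Wf\,d\nu_p\ge\frac12\mu(f)$ for almost every $p\in[-1,1]$. Let $H=-y_n-\alpha/\beta$, so that $\ell=\beta(H-p)$. The atoms of $\nu_p$ off $\cD$ are the solutions of $H=p$, and have weights $1/|\beta H'|$. Integrating in $p$ gives
\[
\int_{W\cap\{|H|\le1\}}\frac f{|\beta|}\,d\lambda\ge\mu(f).
\]
On this set $|y_n|<\sqrt2$. Hence $w_n\ge1/(2\pi|\beta|)$ there, and~\eqref{eq:next} gives $|y_{n+1}|\ge\sqrt2/\sigma-2\ge1/\sigma$. By~\eqref{eq:surv1},
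\[
\int f\rho\,d\lambda\ge\Bigl(\frac1{2\pi}-\frac1{20}\Bigr)\mu(f).
\]

Otherwise there is a $p$ to which Lemma~\ref{lem:residue} applies and for which $\int_{\R\setminus W}f\,d\nu_p\ge\frac12\mu(f)$. Put $b=\sigma^2/80$. For all but countably many $c\in[-1,0]$ the lemma gives $\int f(1-4y_n^{-2})_+\,d\tilde\nu_c\ge2b\,\mu(f)$, and therefore
\[
\int_{\{y_n^2\ge4+4b\}}f\,d\tilde\nu_c\ge b\,\mu(f).
\]
Let $0<\tau\le b/500$ and $A=\{y_n^2\ge4+4b,\ -2\tau\le y_{n+1}\le-\tau\}$. By~\eqref{eq:floquet},
\[
\int_Afw_{n+1}\,d\lambda\ge\frac{b\tau}{2\pi}\,\mu(f).
\]
On $A$, equations~\eqref{eq:rec} and~\eqref{eq:kappa} give, in turn,
\begin{gather*}
y_{n+2}\le2-4b\Bigl(\frac1\tau-1\Bigr)\le-\frac{2b}\tau,\\
\frac6{|y_{n+2}|}\le2+y_{n+3}=y_{n+1}^2+\frac{2(4-y_{n+1}^2)}{|y_{n+2}|}\le\frac{5\tau}b,\\
|y_{n+4}|\ge\frac{3(y_{n+2}^2-4)}{|y_{n+2}|}-2\ge|y_{n+2}|.
\end{gather*}
So $A\subset B_{n+3}(5\tau/b)$. Moreover $0<\kappa_{n+1}\le5/(b\tau)$ and $0<\kappa_{n+1}'<1$ on $A$, so $w_{n+3}\ge(b\tau/5)^{1/2}w_{n+1}$ there by~\eqref{eq:wratio}. Now~\eqref{eq:surv2} yields
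\[
\int f\rho\,d\lambda\ge\Bigl(\frac{(b\tau)^{3/2}}{4\pi\sqrt5}-\frac{125\,\tau^2}{b^2}\Bigr)\mu(f).
\]
The coefficient is positive when $\tau$ is a sufficiently small absolute constant.
\end{proof}

\begin{theorem}\label{thm:four}
On the four-ended graph, $L^\perp$ is unitarily equivalent to $\Mult(\Sigma)\oplus\Mult(\Sigma)$.
\end{theorem}
\begin{proof}
Let $\cK$ be the subspace generated by the four spines, including $o$. Let $L^D$ be obtained from $L$ by deleting the off-diagonal entries in the row and column of $o$. The range of $L-L^D$ lies in the span of the indicators of $o$ and its neighbors, so the spines generate the same subspace $\cK$ under $L^D$. By Theorem~\ref{thm:two}, Lemma~\ref{lem:escape} and Corollary~\ref{cor:null}, the restriction of $L^D$ to $\cK\ominus\C\delta_o$ is equivalent to two copies of $\Mult(\Sigma_0)\oplus\Mult(\Sigma_1)\cong\Mult(\Sigma)$.

Let $\cK_o$ be the subspace generated by $o$ under $L$. On $\cK_o$ the operator $L$ is absolutely continuous by Proposition~\ref{prop:center}. Every $\phi\in\cK\ominus\cK_o$ has $\phi(o)=L\phi(o)=0$, so $L\phi=L^D\phi$, and $L$ is absolutely continuous on this subspace too. Thus $L|_\cK$ is purely absolutely continuous. By the Kato--Rosenblum theorem \cite[Chapter~X]{Kato}, self-adjoint operators that differ by a finite rank operator have unitarily equivalent absolutely continuous parts. Hence $L|_\cK\cong\Mult(\Sigma)\oplus\Mult(\Sigma)$. Finally $\cK^\perp=l^2_0$, exactly as in the proof of Theorem~\ref{thm:two}.
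\end{proof}

\section{Singular continuous spectrum on $\Gamma_{\bar1}$}\label{sec:one}

Let $\mu_n$ be the spectral measure of $\delta_{v_n}$ and $R_n(\lambda)=\langle\delta_{v_n},(L-\lambda)^{-1}\delta_{v_n}\rangle$. If $\psi$ is a solution on the loop at $v_n$ and on the two copies of $G_n$ joining $v_n$ to $v_{n+1}$, then
\begin{equation}\label{eq:chain}
(L-\lambda)\psi(v_n)=t_n\bigl(y_n\psi(v_n)-2\psi(v_{n+1})\bigr).
\end{equation}
Applying this to two columns of the resolvent gives, for non-real $\lambda$,
\begin{equation}\label{eq:R}
\langle\delta_{v_n},(L-\lambda)^{-1}\delta_{v_{n+1}}\rangle=\frac2{y_n}R_{n+1},\qquad R_n=\frac1{t_ny_n}+\frac4{y_n^2}R_{n+1}.
\end{equation}

\begin{lemma}\label{lem:noatoms}
The measures $\mu_n$ have no atoms.
\end{lemma}
\begin{proof}
Let $E\in\cD$, $k=k(E)$ and $\lambda=E+i\epsilon$. We show that each $R_n$ stays bounded as $\epsilon\downarrow0$, using Lemma~\ref{lem:table}. If $n-k$ is positive and odd, this follows from~\eqref{eq:R} because $y_n$ has a pole and $|R_{n+1}|\le1/\epsilon$. A second use of~\eqref{eq:R} gives it for all $n>k$. Next,
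\[
R_k=\frac1{y_k}\Bigl(\frac1{t_k}+\frac4{y_kt_{k+1}y_{k+1}}\Bigr)+\frac{16}{(y_ky_{k+1})^2}R_{k+2}.
\]
This is bounded, since $y_kt_{k+1}y_{k+1}=-4t_k+O(y_k)$ by~\eqref{eq:next}. Then~\eqref{eq:R} gives boundedness for $n<k$. So there are no atoms in $\cD$.

Now suppose that $\psi\in l^2$ is an eigenfunction with eigenvalue $\lambda\notin\cD$. It is determined by the values $\psi_n=\psi(v_n)$, and $\psi_{n+1}=\frac12y_n\psi_n$ by~\eqref{eq:chain}, so we may normalize $\psi_{-1}=1$. For $n\geq0$, the solution on an $(n+1)$-loop with value $\psi_n$ at the attaching point therefore equals $1$ at the vertex corresponding to $v_{-1}$.

Each copy of $G_{n+2}$ joining $v_{n+2}$ to $v_{n+3}$ has an $(n+1)$-loop at its gluing point, where $\psi$ equals $(\psi_{n+2}+\psi_{n+3})/y_n$. At the vertex of that loop corresponding to $v_{-1}$, the value of $\psi$ is thus
\[
\frac{\psi_{n+2}+\psi_{n+3}}{y_n\psi_n}=\frac{y_{n+1}(2+y_{n+2})}8 .
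\]
These values tend to zero. So for every large $n$, either $|y_n|<\frac1{10}$ or $|2+y_{n+1}|<\frac1{10}$. If the second alternative holds for one large $n$, then it holds for all later $n$. Hence the sequence $y_n$ eventually stays within $\frac1{10}$ of $-2$, or eventually stays within $\frac1{10}$ of $0$. By~\eqref{eq:rec}, the first possibility implies $|y_{n+2}-2|<1$ and the second implies $|y_{n+2}-2|>70$. Each is a contradiction.
\end{proof}

\begin{theorem}\label{thm:one}
On $\Gamma_{\bar1}$ the vertex $v_{-1}$ generates $(l^2_0)^\perp$, and $L^\perp$ has simple, purely singular continuous spectrum.
\end{theorem}
\begin{proof}
By~\eqref{eq:R}, Stieltjes inversion and Lemma~\ref{lem:noatoms}, the matrix spectral measure of the pair $\delta_{v_n},\delta_{v_{n+1}}$ is
\[
\begin{pmatrix}1&y_n/2\\y_n/2&y_n^2/4\end{pmatrix}\mu_n .
\]
Thus $\delta_{v_{n+1}}=\frac12y_n(L)\delta_{v_n}$, and the subspace $\cK$ generated by $v_{-1}$ contains every $\delta_{v_n}$. Moreover $\int\pi_n^2\,d\mu_{-1}=1$, where $\pi_n=\prod_{m=-1}^{n-1}(y_m/2)$. On $\Sigma_j$ we have $|y_ny_{n+1}|\ge1/(2\epsilon_n)$ for large $n\equiv j$, so $|\pi_n|\to\infty$ along $n\equiv j$. Fatou's lemma gives $\mu_{-1}(\Sigma_j)=0$ for both $j$. By Corollary~\ref{cor:null} and Lemma~\ref{lem:noatoms}, $\mu_{-1}$ is singular continuous. In particular $l^2_0\subset\cK^\perp$.

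As in Theorem~\ref{thm:two}, $\cK^\perp$ is spanned by eigenfunctions $\psi$ that vanish at every $v_n$ and have eigenvalues $E\in\cD$. If $n\not\equiv k(E)$, such a $\psi$ has zero flux at both ends of each copy of $G_n$ joining $v_n$ to $v_{n+1}$. This is trivial for $n\le0$, and for $n\ge1$ it holds because $g_n$ is regular at $E$. So at each $v_n$ the flux from one side vanishes, and hence so does the total flux from the other side. The restriction of $\psi$ to the two copies of $G_n$ between $v_n$ and $v_{n+1}$ therefore satisfies the eigenvalue equation on the whole graph, for every $n$. Thus $\psi\in l^2_0$.
\end{proof}

\section{Classification of the Laplacians}\label{sec:class}

It remains to locate the continuous spectrum.

\begin{lemma}\label{lem:support}
On $\Gamma_{\bar1}$ and on every two-ended graph, the spectrum of $L^\perp$ is $\Sigma$.
\end{lemma}
\begin{proof}
Let $U$ be an open interval meeting $\Sigma$. Since $\Sigma$ is perfect, $U$ contains two points of $\cD$ whose indices $k$ have the same parity. For large $n$ of this parity, $1/(t_n(2+y_n))$ vanishes at both, by Lemma~\ref{lem:table}. By~\eqref{eq:green} this function is a diagonal resolvent entry of $L_n^\pi$, so it has a pole $E$ between them. Lemma~\ref{lem:table} shows that $E\notin\cD$. Thus $y_n(E)=-2$, and $y_m(E)=2$ for all $m>n$ by~\eqref{eq:ts}.

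At $\lambda=E$ and for $m>n$, the solution $h_{m+2}+h_{m+2}^*$ therefore equals $1$ at the gluing point, and is assembled from copies of $h_m+h_m^*$ and $h_{m+1}+h_{m+1}^*$. Consequently the functions $h_m+h_m^*$ are uniformly bounded and their $l^2$ norms tend to infinity. Let $\Phi_m$ be $h_m+h_m^*$ on the copy of $G_m$ in the direct limit that defines our graph, extended by zero. Then $(L-E)\Phi_m$ has bounded norm and vanishes in the interior of this copy.

The proofs of Theorems~\ref{thm:two} and~\ref{thm:one} show that $l^2_0$ is spanned by eigenfunctions, with eigenvalues in $\cD$, each of which is supported either in the interior of this copy or outside it. Since $E\notin\cD$, all of them are orthogonal to $\Phi_m$. So $\Phi_m/\|\Phi_m\|$ is a Weyl sequence for $L^\perp$ at $E\in U$.
\end{proof}

\begin{theorem}\label{thm:main}
The disjoint sets $\Sigma_0,\Sigma_1\subset\Sigma$ cover $\Sigma$ up to a Lebesgue null set, and each has positive measure in every open interval that meets $\Sigma$. On every orbital Schreier graph of the Basilica group the Laplacian has spectrum $\Sigma$. Its eigenvalues are exactly the points of $\cD$, and each eigenspace is infinite dimensional and spanned by finitely supported functions. Its continuous part $L^\perp$ is
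\begin{enumerate}[(1)]
\item absent on the generic graphs;
\item purely singular continuous and simple on $\Gamma_{\bar1}$;
\item unitarily equivalent to $\Mult(\Sigma_j)\oplus\Mult(\Sigma_j)$ on each two-ended graph of parity $j$;
\item unitarily equivalent to $\Mult(\Sigma)\oplus\Mult(\Sigma)$ on the four-ended graph.
\end{enumerate}
In cases (2)--(4) the spectrum of $L^\perp$ is all of $\Sigma$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:two} and Lemma~\ref{lem:support}, $\Mult(\Sigma_j)$ has spectrum $\Sigma$, which is the assertion about open intervals. The rest is contained in Section~\ref{sec:graphs}, Lemmas~\ref{lem:escape} and~\ref{lem:support}, Corollary~\ref{cor:null}, and Theorems~\ref{thm:two}, \ref{thm:four} and~\ref{thm:one}.
\end{proof}

The pure point parts are all unitarily equivalent, while $\Sigma_0$ and $\Sigma_1$ are disjoint and of positive measure. This gives the following.

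\begin{corollary}
The Laplacians of the orbital Schreier graphs of the Basilica group form exactly five unitary equivalence classes. The spectrum is pure point if and only if the graph has one end and is not isomorphic to $\Gamma_{\bar1}$. There is singular continuous spectrum if and only if the graph is isomorphic to $\Gamma_{\bar1}$, and absolutely continuous spectrum if and only if it has more than one end.
\end{corollary}

\end{document}
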